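\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Hertz potentials and the inverse Maxwell problem]
{Hertz potentials and the inverse problem for the anisotropic Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kenig, Salo and Uhlmann that the
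admittance map of an admissible Riemannian $3$-manifold determines the
permittivity and permeability. By transposing a single operator identity, every
solution of a Schr\"odinger system is turned into an exact solution of the
Maxwell equations. Thus there is no gauge condition to check, and no uniqueness
theory for complex geometrical optics solutions is required. The boundary values
of the parameters are found by a compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth compact oriented Riemannian $3$-manifold $(M,g)$ with
boundary. An electromagnetic field of frequency $\omega>0$ is a pair of complex
$1$-forms $E,H$ on $M$ such that
\begin{equation}\label{maxwell}
*dE=i\omega\mu H,\qquad *dH=-i\omega\eps E.
\end{equation}
The permittivity $\eps$ and the permeability $\mu$ are complex functions with
\begin{equation}\label{cond}
\eps,\mu\in C^\infty(M),\qquad \mathrm{Re}\,\eps>0,\quad \mathrm{Re}\,\mu>0.
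\end{equation}
Let $t$ denote the pullback of forms to $\partial M$. We call $\omega$
\emph{nonresonant} if each smooth $1$-form on $\partial M$ equals $tE$ for
exactly one smooth solution of \eqref{maxwell}. One can then define the
admittance map $\Lambda:tE\mapsto tH$, and ask whether it determines $\eps$ and
$\mu$. Kenig, Salo and Uhlmann \cite{KSU} answered this question in the
following geometries, which were introduced in \cite{DKSaU}.

\begin{definition}
A compact surface $(M_0,g_0)$ is \emph{simple} if its boundary is strictly convex
and each exponential map $\exp_p$, on its maximal domain, is a diffeomorphism
onto $M_0$. We say that $(M,g)$ is \emph{admissible} if $M\subset\mR\times M_0$
and $g=c\,(dx_1^2+g_0)$, with $(M_0,g_0)$ simple and $c>0$ smooth.
\end{definition}

The purpose of this article is to give a simpler proof of their two uniqueness
theorems.

\begin{thm}\label{thm:main}
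Suppose that $(M,g)$ is admissible, that $(\eps_j,\mu_j)$ satisfy \eqref{cond}
for $j=1,2$, and that $\omega$ is nonresonant for both pairs. Then
$\Lambda_1=\Lambda_2$ implies $\eps_1=\eps_2$ and $\mu_1=\mu_2$ in $M$.
\end{thm}

The second theorem concerns matrix coefficients in a smooth bounded domain
$\Omega\subset\mR^3$. Here the equations are
\begin{equation}\label{maxwell_matrix}
\nabla\times\vec E=i\omega\mu\vec H,\qquad
\nabla\times\vec H=-i\omega\eps\vec E,
\end{equation}
and $\Lambda$ takes the tangential part of $\vec E|_{\partial\Omega}$ to that of
$\vec H|_{\partial\Omega}$.

\begin{thm}\label{thm:main2}
Suppose that $g$ is an admissible metric on $\overline\Omega$, that the matrices
$\eps_1,\mu_1,\eps_2,\mu_2$ are smooth positive multiples of $g^{-1}$, and that
$\omega$ is nonresonant for both pairs. Then $\Lambda_1=\Lambda_2$ implies
$\eps_1=\eps_2$ and $\mu_1=\mu_2$ in $\Omega$.
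\end{thm}

The proof in \cite{KSU} follows the scheme of Ola and Somersalo \cite{OS}. Two
scalar fields are added to obtain an $8\times8$ Dirac system, which is solved by
way of a Schr\"odinger equation. The central difficulty is to show that the added
fields vanish. This is overcome in \cite{KSU} by an existence and uniqueness
theory for complex geometrical optics solutions, in weighted spaces of forms on
the infinite cylinder $\mR\times M_0$.

In our argument this difficulty does not arise. There are four steps.

\begin{enumerate}
\item[1.] If $L$ is the Maxwell operator and
$S=\mathrm{diag}(\eps^{1/2},\mu^{1/2})$, there are a differential operator $B$ and
a potential $Q$ with $BL=(-\Delta+Q)S$. Since $L$ is its own transpose,
\[
LB^\tr=S(-\Delta+Q^\tr).
\]
Hence \emph{every} solution of $(-\Delta+Q^\tr)Z=0$ is a Hertz potential, in the
sense that $B^\tr Z$ solves the Maxwell equations.
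\item[2.] The two sets of parameters agree to first order on $\partial M$.
Otherwise the $H^1$ and $L^2$ norms would be equivalent on an infinite
dimensional space of solutions.
\item[3.] By Step 1, any complex geometrical optics solution $Z$ near $M$ will
do. One is supplied by an elementary Carleman estimate and duality.
\item[4.] These solutions and the geodesic ray transform determine two scalar
potentials. The same Carleman estimate then gives $\eps$ and $\mu$.
\end{enumerate}

Steps 2 and 4 also remove the need for the pseudodifferential boundary
determination, the attenuated ray transform, and the separate unique
continuation theorem used in \cite{KSU}. No result of \cite{KSU} is assumed.
Apart from textbook geometry and elliptic theory, we use only the injectivity of
the geodesic ray transform on simple surfaces (Theorem \ref{thm:ray}).

For the Euclidean metric, Theorem \ref{thm:main} is due to Ola, P\"aiv\"arinta and
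Somersalo \cite{OPS}, and the two scalar potentials in Step 4 are those of
\cite{OPS,OS,KSU}. On admissible manifolds, the closest later work is the partial
data result \cite{COST}. It uses Carleman estimates for the Dirac system, but
takes its Maxwell solutions from \cite{KSU} and assumes that the parameters
agree to second order on the boundary.

Several of our ingredients are known. A Schr\"odinger system for the rescaled
fields appears, for constant $\mu$, in Colton and P\"aiv\"arinta \cite{CP}; see
\cite{SuU} for a related reduction. Producing potentials by transposing an
operator identity is Wald's method of adjoint operators \cite{W}, which was
applied to Maxwell equations in anisotropic media in \cite{TdC}. Hertz potentials
in inhomogeneous media go back at least to \cite{N}. Our observation is that this
method removes the gauge condition from the inverse problem. The phases and
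amplitudes in Step 3 come from \cite{DKSaU}, and the passage to the unattenuated
ray transform is a variant of an argument in \cite{DKLS}. Boundary determination
to infinite order was proved by symbol calculus in \cite{McD,JM} and by singular
solutions in \cite{WY}. Step 2 rests instead on a principle familiar from interior
transmission problems (see \cite{CN}), that a contrast at the boundary forces a
gain of regularity.

Section \ref{sec:notation} fixes the notation, and Steps 1 and 2 are carried out
in Section \ref{sec:reduction}. Sections \ref{sec:estimates} and
\ref{sec:solutions} contain Step 3. The two theorems are proved in Section
\ref{sec:recovery}.

\section{Notation and identities}\label{sec:notation}

We identify $1$-forms and vector fields by the metric, extend the inner product
$\br{\cdot,\cdot}$ to be complex bilinear, and write $\nabla$ for the Levi-Civita
connection. On $1$-forms we set
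\[
\curl=*d,\qquad \dv=*d*,\qquad \xi\times\eta=*(\xi\wedge\eta),\qquad
\Delta=d\dv-\curl^2,
\]
and on functions $\Delta=\dv d$. The Weitzenb\"ock formula
$-\Delta=\nabla^*\nabla+\mathrm{Ric}$ gives, for a function $\phi$,
\begin{equation}\label{leibniz}
\Delta(\phi\eta)=(\Delta\phi)\eta+2\nabla_{d\phi}\eta+\phi\Delta\eta.
\end{equation}
If $a$ is a closed $1$-form, then
\begin{equation}\label{vector}
\begin{aligned}
d\br{a,\eta}&=\nabla_\eta a+\nabla_a\eta+a\times\curl\eta,\\
\curl(a\times\eta)&=\nabla_\eta a-\nabla_a\eta+(\dv\eta)a-(\dv a)\eta.
\end{aligned}
\end{equation}
These formulas of vector calculus involve only first derivatives, so they carry
over from $\mR^3$ by evaluation at the center of normal coordinates.

Formal transposes, denoted by $\tr$, refer to the bilinear pairing
$\int\br{\xi,\eta}\,dV$. Thus $\curl^\tr=\curl$, $d^\tr=-\dv$ and
$\Delta^\tr=\Delta$. Pairings, norms and the operators above are extended
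componentwise to tuples. A \emph{potential} is a smooth endomorphism acting on
pairs of $1$-forms.

We write $\norm{\cdot}$ for the $L^2(M)$ norm and $[\,\cdot\,]$ for the
$H^{1/2}(\partial M)$ norm. For a $1$-form on $M$ the latter includes the normal
component. If $\nu$ is the outer unit normal, Gaffney's inequalities state that
\begin{equation}\label{gaffney}
\norm{\eta}_{H^1(M)}\le C\big(\norm{\eta}+\norm{\curl\eta}+\norm{\dv\eta}
+\min\{[t\eta],[\br{\nu,\eta}]\}\big).
\end{equation}
See \cite[Section 5.9]{T} for the cases $t\eta=0$ and $\br{\nu,\eta}=0$. The general
case follows by subtracting an $H^1$ extension of the relevant trace. With
$*_\partial$ the Hodge star of $\partial M$, we also have
\begin{equation}\label{normalcurl}
\br{\nu,\curl\eta}=*_\partial\, d(t\eta)\quad\text{on }\partial M.
\end{equation}

Finally, we normalize the equations. On $2$-forms $*_{cg}=c^{-1/2}*_g$. If we
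replace $(g,\eps,\mu,H)$ by $(c^{-1}g,\omega c^{1/2}\eps,\omega c^{1/2}\mu,iH)$, then
\eqref{maxwell} becomes
\begin{equation}\label{maxwell_normal}
\curl E=\mu H,\qquad \curl H=\eps E,\qquad g=dx_1^2+g_0.
\end{equation}
This affects neither the hypotheses nor the conclusion of Theorem
\ref{thm:main}, and we use \eqref{maxwell_normal} until that theorem is proved. A
simple surface lies in the interior of a slightly larger one, so we may assume
that $M\subset N\Subset\mR\times M_0^{\mathrm{int}}$ for an open set $N$. Shrinking
$N$, we extend all parameters smoothly, with positive real parts, to a
neighborhood of $\overline N$. The extensions of different parameters need not
be related.

\section{Reduction to a Schr\"odinger system}\label{sec:reduction}

The Maxwell equations read $L(E,H)=0$, where
\[
L(E,H)=(\curl H-\eps E,\ \curl E-\mu H).
\]
Note that $L^\tr=L$. Using principal branches, we define
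\begin{gather*}
S(E,H)=(\eps^{1/2}E,\mu^{1/2}H),\qquad \kappa=\eps^{1/2}\mu^{1/2},\\
a=\tfrac12\,d\log\eps,\qquad b=\tfrac12\,d\log\mu,\\
q^\eps=\eps^{-1/2}\Delta\eps^{1/2}-\eps\mu,\qquad
q^\mu=\mu^{-1/2}\Delta\mu^{1/2}-\eps\mu.
\end{gather*}

\begin{lemma}\label{lemma:factor}
Let the operator $B$ and the potential $Q$ be given by
\begin{align*}
B\begin{pmatrix}J\\K\end{pmatrix}&=
\begin{pmatrix}
\eps^{1/2}\big(d(\eps^{-1}\dv J)+\eps^{-1}\curl(\eps K)+\mu J\big)\\
\mu^{1/2}\big(d(\mu^{-1}\dv K)+\mu^{-1}\curl(\mu J)+\eps K\big)
\end{pmatrix},\\
Q\begin{pmatrix}u\\v\end{pmatrix}&=
\begin{pmatrix}
q^\eps u-2\nabla_u a-2\,d\kappa\times v\\
q^\mu v-2\nabla_v b-2\,d\kappa\times u
\end{pmatrix}.
\end{align*}
Then
\begin{equation}\label{factor}
BL=(-\Delta+Q)S,\qquad LB^\tr=S(-\Delta+Q^\tr),
\end{equation}
and $SB^\tr-d\dv$ is a differential operator of order at most one.
\end{lemma}

\begin{proof}
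Let $E,H$ be any $1$-forms and put $(u,v)=S(E,H)$. Since $\dv\curl=0$, the first
component of $BL(E,H)$ is
\[
\eps^{-1/2}\curl(\eps\curl E)-\eps^{1/2}d(\eps^{-1}\dv(\eps E))
-2\,d\kappa\times v-\eps\mu u.
\]
By \eqref{vector} and $a\times(a\times u)=\br{a,u}a-\br{a,a}u$, the first two terms
equal
\begin{align*}
&(\curl+a\times)(\curl u-a\times u)-(d-a)(\dv u+\br{a,u})\\
&\quad=-\Delta u+\br{a,a}u-\curl(a\times u)-d\br{a,u}+a\times\curl u+(\dv u)a\\
&\quad=-\Delta u+(\br{a,a}+\dv a)u-2\nabla_u a.
\end{align*}
Here $\br{a,a}+\dv a=\eps^{-1/2}\Delta\eps^{1/2}$. Exchanging $(\eps,E)$ with
$(\mu,H)$ gives the second component. This proves the first identity in
\eqref{factor}, and the second is its transpose. The last claim holds since
$B=S^{-1}d\dv$ modulo operators of order one and $(d\dv)^\tr=d\dv$.
\end{proof}

\begin{remark}
The electric part of $B^\tr(Z^e,Z^m)$ is
\[
E=d\big(\eps^{-1}\dv(\eps^{1/2}Z^e)\big)+\eps^{1/2}\mu Z^e+\mu\curl(\mu^{-1/2}Z^m).
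\]
For constant parameters this is, up to normalization, the classical
representation by electric and magnetic Hertz vectors.
\end{remark}

In the rest of this section we assume the hypotheses of Theorem \ref{thm:main}.
An index $j$ indicates that an object is formed with $(\eps_j,\mu_j)$. The next
result contains everything that we need from the boundary measurements.

\begin{prop}\label{prop:identity}
The functions $\eps_1-\eps_2$ and $\mu_1-\mu_2$ vanish on $\partial M$ together
with their first derivatives. Moreover,
\begin{equation}\label{identity}
\int_M\br{(Q_1-Q_2)S_1U,Z}\,dV=0
\end{equation}
for all smooth solutions of $L_1U=0$ and $(-\Delta+Q_2^\tr)Z=0$ in $M$.
\end{prop}

For the proof, let $\cW$ be the vector space of smooth $W=(E_1,H_1,E_2,H_2)$ on
$M$ such that
\[
L_j(E_j,H_j)=0\ \ (j=1,2),\qquad tE_1=tE_2,\qquad tH_1=tH_2.
\]
Since $\Lambda_1=\Lambda_2$, every smooth $1$-form $f$ on $\partial M$ equals $tE_1$
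for some $W\in\cW$. The Maxwell equations imply
$\dv(\eps_jE_j)=\dv(\mu_jH_j)=0$. Hence the curl and divergence of each entry of
$W$ are bounded pointwise by $C\abs{W}$. Here and below, constants are independent
of $W$. By \eqref{normalcurl}, with $f=tE_1$ we have on $\partial M$
\begin{equation}\label{normal}
\eps_1\br{\nu,E_1}=\eps_2\br{\nu,E_2},\qquad
\mu_1\br{\nu,H_1}=\mu_2\br{\nu,H_2}=*_\partial\,df.
\end{equation}
Applying \eqref{gaffney} with the tangential traces of $E_j$ and the normal traces
of $H_j$, we get
\begin{equation}\label{apriori}
\norm{W}_{H^1(M)}\le C(\norm{W}+[f]+[df]).
\end{equation}

\begin{lemma}\label{lemma:compact}
Let $\sigma\in C^\infty(\partial M)$. If $[\sigma E_1]\le C\norm{W}$ for all
$W\in\cW$, or if $[\sigma H_1]\le C\norm{W}$ for all $W\in\cW$, then $\sigma=0$.
\end{lemma}

\begin{proof}
Otherwise there is a coordinate disc $\Gamma\subset\partial M$ with $\sigma\ne0$ on
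$\overline\Gamma$, and then $[h]\le C[\sigma h]$ for all $h$ supported in $\Gamma$.
Let $\phi$ range over $C_c^\infty(\Gamma)$.

In the first case, consider those $W$ with $f=d\phi$. They satisfy $df=0$ and
$[f]\le C[\sigma E_1]\le C\norm{W}$. In the second case, consider those $W$ with
$f=*_\partial\,d\phi$. The elliptic estimate for the Dirichlet problem in $\Gamma$
gives
\[
[f]\le C\norm{\phi}_{H^2(\Gamma)}\le C\norm{\Delta_{\partial M}\phi}_{L^2(\Gamma)}
\le C[df],
\]
and $[df]\le C[\sigma H_1]\le C\norm{W}$ by \eqref{normal}.

In either case \eqref{apriori} shows that $\norm{W}_{H^1(M)}\le C\norm{W}$ on an
infinite dimensional subspace of $\cW$. This contradicts the compactness of the
embedding $H^1(M)\subset L^2(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
Let $W\in\cW$. The form $E_1-E_2$ has zero tangential trace, and
$\eps_1E_1-\eps_2E_2$ has zero normal trace. By \eqref{gaffney}, both have $H^1$
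norm at most $C\norm{W}$. The same is then true of
\[
(\eps_1-\eps_2)E_1=(\eps_1E_1-\eps_2E_2)-\eps_2(E_1-E_2).
\]
The trace theorem and Lemma \ref{lemma:compact} give $\eps_1=\eps_2$ on
$\partial M$. Using $H_j$ in place of $E_j$, we get $\mu_1=\mu_2$ on $\partial M$.

Next let $Y_j=(u_j,v_j)=S_j(E_j,H_j)$. By \eqref{normal}, all components of
$Y_1-Y_2$ now vanish on $\partial M$. Since $\Delta Y_j=Q_jY_j$ by \eqref{factor},
the elliptic estimate for the Dirichlet problem yields
\begin{equation}\label{h2}
\norm{Y_1-Y_2}_{H^2(M)}\le C\big(\norm{\Delta(Y_1-Y_2)}+\norm{Y_1-Y_2}\big)
\le C\norm{W}.
\end{equation}
The Maxwell equations give
\[
\curl u_j=a_j\times u_j+\kappa_jv_j,\qquad \dv u_j=-\br{a_j,u_j}.
\]
We subtract these equations on $\partial M$, where $Y_1=Y_2$, $\kappa_1=\kappa_2$,
and $a_1-a_2=\sigma\nu$ for a smooth function $\sigma$. The tangential derivatives
of $u_1-u_2$ vanish there, so $\eta=\nabla_\nu(u_1-u_2)$ satisfies
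\[
\nu\times\eta=\sigma\,\nu\times u_1,\qquad \br{\nu,\eta}=-\sigma\br{\nu,u_1}.
\]
In other words, $\sigma u_1$ is the reflection of $\eta$ in the tangent plane. By
\eqref{h2} and the trace theorem, $[\sigma E_1]\le C[\eta]\le C\norm{W}$. Lemma
\ref{lemma:compact} gives $\sigma=0$, and therefore also $\eta=0$. The same argument
applies to $b_j$ and $v_j$. This proves the first assertion, and shows that
$Y_1-Y_2$ has zero Cauchy data for every $W\in\cW$.

Finally, any smooth solution $U=(E_1,H_1)$ of $L_1U=0$ can be completed to an
element of $\cW$, because $\Lambda_1=\Lambda_2$. Then
\[
(-\Delta+Q_2)(Y_1-Y_2)=(Q_2-Q_1)S_1U.
\]
Pairing with $Z$ and using Green's formula gives \eqref{identity}.
\end{proof}

\section{Norm estimates}\label{sec:estimates}

The estimates in this section are standard (compare \cite[Section 4]{DKSaU}), and
for the product metric their proofs are short. Write
$\partial_1=\nabla_{dx_1}$. For $\tau\in\mR$, \eqref{leibniz} gives
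\[
\Delta_\tau:=e^{-\tau x_1}\Delta e^{\tau x_1}=\Delta+\tau^2+2\tau\partial_1.
\]

\begin{lemma}\label{lemma:carleman}
If $w\in H^2_0(N)$ is a tuple of functions or of $1$-forms, then
\[
\abs{\tau}\,\norm{w}_{L^2(N)}\le C\norm{\Delta_\tau w}_{L^2(N)},
\]
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
By density we may take $w\in C_c^\infty(N)$. In the Hermitian $L^2$ product
$\Delta+\tau^2$ is symmetric and $\partial_1$ is skew-symmetric. They commute, since
$g$ is a product metric. Hence
\[
\norm{\Delta_\tau w}_{L^2(N)}^2=\norm{(\Delta+\tau^2)w}_{L^2(N)}^2
+4\tau^2\norm{\partial_1w}_{L^2(N)}^2,
\]
and the claim follows from the Poincar\'e inequality in $x_1$.
\end{proof}

\begin{prop}\label{prop:solve}
Let $V$ be a potential on $\overline N$ and let $\abs{\tau}$ be large. For each
smooth pair of $1$-forms $F$ on $\overline N$, the equation $(-\Delta_\tau+V)R=F$ has
a smooth solution in $N$ with
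\[
\norm{R}_{H^s(M)}\le C\abs{\tau}^{s-1}\norm{F}_{L^2(N)},\qquad s=0,1,2.
\]
The constant does not depend on $\tau$ or $F$.
\end{prop}

\begin{proof}
In this proof $\norm{\cdot}$ is the $L^2(N)$ norm. For large $\abs{\tau}$ a potential
can be absorbed in Lemma \ref{lemma:carleman}, so that
\[
\Big\lvert\int_N\br{F,w}\,dV\Big\rvert\le
C\abs{\tau}^{-1}\norm{F}\,\norm{(-\Delta_{-\tau}+V^\tr)w},\qquad w\in C_c^\infty(N).
\]
As $\Delta_\tau^\tr=\Delta_{-\tau}$, the Hahn--Banach theorem gives a solution with
$\norm{R}\le C\abs{\tau}^{-1}\norm{F}$. It is smooth in $N$ by ellipticity. Choose a
real $\zeta\in C_c^\infty(N)$ equal to $1$ near $M$. Pairing the equation with
$\zeta^2\overline R$ and integrating by parts, we obtain
\[
\norm{\zeta\nabla R}^2\le\norm{F}\,\norm{R}
+C\abs{\tau}\,\norm{R}\,\norm{\zeta\nabla R}+C\tau^2\norm{R}^2.
\]
Thus $\norm{\zeta\nabla R}\le C\norm{F}$. The equation now gives
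$\norm{\zeta\Delta R}\le C\abs{\tau}\,\norm{F}$, and the interior elliptic estimate
gives the case $s=2$.
\end{proof}

\section{Construction of solutions}\label{sec:solutions}

Fix $p\in\partial M_0$ and let $(r,\theta)$ be geodesic polar coordinates centered
at $p$. Since $M_0$ is simple, $(x_1,r,\theta)$ are smooth coordinates near
$\overline N$, and
\[
g=dx_1^2+dr^2+m^2\,d\theta^2,\qquad dV=m\,dx_1\,dr\,d\theta
\]
with $m=m(r,\theta)>0$. Put $z=x_1+ir$. Below, $O(\abs{\tau}^{-1})$ refers to the
norm of $L^2(M)$.

\begin{thm}\label{thm:cgo}
Let $A=m^{-1/2}z^k\chi(\theta)$, where $k\ge0$ is an integer and $\chi$ is smooth.
For real $\tau$ with $\abs{\tau}$ large, there are smooth solutions of
$(-\Delta+Q^\tr)Z=0$ and $LU=0$ in $N$ such that
\begin{align}
Z&=e^{\tau z}\big((A\,dx_1,0)+O(\abs{\tau}^{-1})\big),\label{cgoZ}\\
SU&=e^{\tau z}\big((A\,dz,0)+O(\abs{\tau}^{-1})\big).\label{cgoU}
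\end{align}
The same holds with the leading terms $(0,A\,dx_1)$ and $(0,A\,dz)$.
\end{thm}

\begin{proof}
We have $\br{dz,dz}=0$ and
\[
2\br{dz,dA}+(\Delta z)A=2(\partial_1+i\partial_r)A+i\,m^{-1}(\partial_rm)A=0.
\]
Since $dx_1$ is parallel and $\Delta\,dx_1=0$, it follows from \eqref{leibniz} that
$X=(A\,dx_1,0)$ satisfies $\Delta(e^{\tau z}X)=e^{\tau z}\Delta X$. Use Proposition
\ref{prop:solve} to solve
\[
(-\Delta_\tau+Q^\tr)R=e^{i\tau r}(\Delta-Q^\tr)X,\qquad
\norm{R}_{H^s(M)}\le C\abs{\tau}^{s-1}\quad(s=0,1,2).
\]
Then $Z=e^{\tau z}X+e^{\tau x_1}R$ solves $(-\Delta+Q^\tr)Z=0$ and has the form
\eqref{cgoZ}.

Set $U=\tau^{-2}B^\tr Z$. By \eqref{factor} we have $LU=0$. Recall that
$SB^\tr=d\dv$ modulo an operator of order one, and note that
$\dv(e^{\tau z}A\,dx_1)=\partial_1(e^{\tau z}A)$. Therefore
\[
\tau^{-2}e^{-\tau z}SB^\tr(e^{\tau z}X)=(A\,dz,0)+O(\abs{\tau}^{-1}).
\]
The contribution of $R$ is bounded by
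\[
\tau^{-2}\norm{e^{-\tau x_1}SB^\tr(e^{\tau x_1}R)}
\le C\sum_{s=0}^2\abs{\tau}^{-s}\norm{R}_{H^s(M)}\le C\abs{\tau}^{-1}.
\]
This proves \eqref{cgoU}. For the last statement, start from $X=(0,A\,dx_1)$.
\end{proof}

\section{Recovering the parameters}\label{sec:recovery}

We will use the following known result on the geodesic ray transform $I$.

\begin{thm}\label{thm:ray}
Let $(M_0,g_0)$ be a simple surface, and let $f\in L^\infty(M_0)$ have compact
support in $M_0^{\mathrm{int}}$. Let $If(p,\theta)$ be the integral of $f$ over the
maximal geodesic which enters $M_0$ at $p\in\partial M_0$ in the direction
$\theta$. If $If=0$ almost everywhere, then $f=0$.
\end{thm}

For smooth $f$ this is Mukhometov's theorem \cite{Mu}. The general case follows
because $I^*I$ is an elliptic pseudodifferential operator in $M_0^{\mathrm{int}}$
\cite{PU}, so that $If=0$ forces $f$ to be smooth. Both facts are proved in
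\cite[Chapters 4 and 8]{PSU}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $U$ as in \eqref{cgoU}, for $(\eps_1,\mu_1)$ and the amplitude
$m^{-1/2}z^k\chi(\theta)$. Take $Z$ as in \eqref{cgoZ}, for $(\eps_2,\mu_2)$ and the
amplitude $m^{-1/2}$, with $-\tau$ in place of $\tau$. Inserting them in
\eqref{identity} and letting $\tau\to\infty$, we find that
\[
\int_M\br{(Q_1-Q_2)(dz,0),(dx_1,0)}\,z^k\chi(\theta)\,dx_1\,dr\,d\theta=0.
\]
Since $dx_1$ is parallel, the inner product in the integrand equals
\[
q-(\partial_1+i\partial_r)h,\qquad\text{where}\quad q=q_1^\eps-q_2^\eps,\quad
h=2\br{a_1-a_2,dx_1}.
\]
Extend $q$ and $h$ from $M$ by zero. By Proposition \ref{prop:identity}, $h$
vanishes on $\partial M$, so its extension is Lipschitz. As
$(\partial_1+i\partial_r)(z^k\chi(\theta))=0$, the term containing $h$ integrates to
zero. We are left with
\begin{equation}\label{moments}
\int q\,(x_1+ir)^k\chi(\theta)\,dx_1\,dr\,d\theta=0
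\end{equation}
for all $k$, all $\chi$ and all $p\in\partial M_0$.

The moments $f_k(x')=\int_\mR x_1^k\,q(x_1,x')\,dx_1$ are bounded and compactly
supported in $M_0^{\mathrm{int}}$. If $f_l=0$ for all $l<k$, then \eqref{moments}
reduces to
\[
\int f_k(r,\theta)\chi(\theta)\,dr\,d\theta=0.
\]
Thus for every $p$ we have $If_k(p,\theta)=0$ for almost every $\theta$, and
$f_k=0$ by Theorem \ref{thm:ray}. By induction all moments vanish, and the
Weierstrass approximation theorem gives $q=0$. Hence $q_1^\eps=q_2^\eps$ in $M$. The
solutions with leading terms in the second component give $q_1^\mu=q_2^\mu$ in the
same way.

We may now drop the index from these functions. For $j=1,2$ one has
\[
\Delta\eps_j^{1/2}=(q^\eps+\eps_j\mu_j)\eps_j^{1/2},\qquad
\Delta\mu_j^{1/2}=(q^\mu+\eps_j\mu_j)\mu_j^{1/2}\qquad\text{in }M.
\]
The right hand sides are polynomials in $(\eps_j^{1/2},\mu_j^{1/2})$ whose
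coefficients are bounded and independent of $j$. Consequently
\[
w=(\eps_1^{1/2}-\eps_2^{1/2},\ \mu_1^{1/2}-\mu_2^{1/2})
\]
satisfies $\abs{\Delta w}\le C\abs{w}$ in $M$. By Proposition \ref{prop:identity},
the extension of $w|_M$ by zero lies in $H^2_0(N)$. Lemma \ref{lemma:carleman},
applied to $e^{-\tau x_1}w$, gives
\[
\abs{\tau}\,\norm{e^{-\tau x_1}w}\le C\norm{e^{-\tau x_1}\Delta w}
\le C\norm{e^{-\tau x_1}w}.
\]
Taking $\tau$ large shows that $w=0$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
In Cartesian coordinates, with $\abs{g}=\det(g_{kl})$, write
\[
\eps_j=\tilde\eps_j\abs{g}^{1/2}g^{-1},\qquad \mu_j=\tilde\mu_j\abs{g}^{1/2}g^{-1},
\]
where $\tilde\eps_j,\tilde\mu_j$ are smooth positive functions. Let $E,H$ be the
$1$-forms with the same Cartesian components as $\vec E,\vec H$. The metric $g$
identifies $E$ with the vector field $g^{-1}\vec E$ and $*_g\,dE$ with
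$\abs{g}^{-1/2}\nabla\times\vec E$, and likewise for $H$. So
\eqref{maxwell_matrix} is precisely the system \eqref{maxwell} on
$(\overline\Omega,g)$ with scalar parameters $\tilde\eps_j,\tilde\mu_j$. The
tangential parts of $\vec E,\vec H$ correspond to $tE,tH$ by a bijection which is
independent of $j$. Theorem \ref{thm:main} therefore gives
$\tilde\eps_1=\tilde\eps_2$ and $\tilde\mu_1=\tilde\mu_2$.
\end{proof}

\end{document}
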